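\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{Bias correction in multivariate extremes:\\ the full range of thresholds and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a third-order condition with rate functions $\alpha$ and $\beta$, Foug\`eres, de Haan and Mercadier (2015) obtained an asymptotically unbiased estimator of the stable tail dependence function when $\sqrt k\,\alpha(n/k)\to\infty$ and $\sqrt k\,\alpha(n/k)\beta(n/k)\to0$. We construct estimators with a centered Gaussian limit whenever $\sqrt k\,\alpha(n/k)\beta(n/k)$ is bounded. Outside this range, no estimator converges at rate $\sqrt k$ for all distributions with these rate functions. The method removes any number of bias terms with unknown negative exponents. It needs no hypothesis on a preliminary estimator, nor on the smoothness or the sign of the bias. In the interior of the range the correction leaves the asymptotic variance unchanged. A data-driven threshold attains the optimal rate with no logarithmic loss. If the order of the expansion is unknown, the loss is a factor that can diverge arbitrarily slowly but cannot be bounded.
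\end{abstract}

\section{Introduction}
The probability that at least one of several risks is extreme is governed by their margins and by the stable tail dependence function (s.t.d.f.) $L$. Let $(X^{(1)},\dots,X^{(d)})$, $d\ge2$, have c.d.f.\ $F$ and continuous margins $F_1,\dots,F_d$, and put $U^{(j)}=1-F_j(X^{(j)})$. For $\x\in\mathbb R_+^d$ and $t>0$, write
\[
L_t(\x)=t\,\pr\{U^{(j)}\le x_j/t\text{ for some }j\},\qquad L(\x)=\lim_{t\to\infty}L_t(\x).
\]
Given $n$ independent observations, let $R_i^{(j)}$ be the rank of $X_i^{(j)}$ in decreasing order. The empirical estimator of Huang (1992) is
\[
\hat L_k(\x)=\frac1k\,\#\{i: R_i^{(j)}\le kx_j\text{ for some }j\}.
\]
We allow any real $k>0$. The random error of $\hat L_k$ has order $k^{-1/2}$, and its bias is essentially $L_{n/k}-L$.

Foug\`eres, de Haan and Mercadier (2015), hereafter FHM, showed how to reduce this bias under the third-order condition
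\begin{equation}\label{third}
L_t=L+\alpha(t)M+\alpha(t)\beta(t)\{N+o(1)\},\qquad t\to\infty,
\end{equation}
where $\alpha$ and $\beta$ are regularly varying with negative indices $\rho$ and $\rho'$. Their Theorem~3 gives a centered Gaussian limit at rate $\sqrt k$ when
\[
\sqrt k\,\alpha(n/k)\to\infty\quad\text{and}\quad\sqrt k\,\alpha(n/k)\beta(n/k)\to0 .
\]
It assumes that $M$ is differentiable, and that an estimator of $\rho$ converges in law at a suitable rate at a second level $k_\rho\gg k$. The estimator of $\rho$ which they analyze requires that $M$ have no zero off the axes. Both $k$ and $k_\rho$ must be chosen according to the unknown $\alpha$ and $\beta$.

The purpose of this paper is to determine how far such a correction can go. The answer under \eqref{third} is that \emph{a centered Gaussian limit at rate $\sqrt k$ is attainable if and only if $\sqrt k\,\alpha(n/k)\beta(n/k)$ is bounded}. None of the above hypotheses on $M$ and on the estimator of $\rho$ is needed, and the negative half of the statement applies to every estimator. The same answer holds for expansions of any order, and the boundary of the range can be located from the data. We also treat the two cases left out by FHM: the answer is unchanged if $\rho<0=\rho'$, whereas no rate can be guaranteed if $\rho=0$.

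Several works have followed FHM. Beirlant et al.\ (2016) proposed a kernel-type correction under a third-order condition, and Escobar-Bach, Goegebeur and Guillou (2020) allowed for covariates. Estimators of $\rho$ are studied by Goegebeur, Guillou and Qin (2017) and Zou (2022). For the uncorrected estimator, Drees and Huang (1998) proved rate optimality over classes that only restrict the size of the bias, and Peng (2010) proposed a choice of $k$. Finite-sample bounds are given by Goix, Sabourin and Cl\'emen\c con (2015) and B\"ucher et al.\ (2026). As far as we know, the existing corrections for $L$ remove one bias term, do not give a centered limit at the boundary of the range, and come with no matching lower bound.

Some of our tools are classical. Combining an estimator at several levels is Richardson extrapolation, or the generalized jackknife; see Gomes, Martins and Neves (2000) for its use in extremes. Estimating the bias at a higher level so as to preserve the variance goes back, for the tail index, to Caeiro, Gomes and Pestana (2005). We recover the exponents by Prony's method, in the eigenvector form of Pisarenko (1973). Danielsson et al.\ (2001) read a second-order parameter off an estimated optimal threshold, and we do the same for the last exponent. The order is selected as in Lepski (1990). The main lower bound is a superefficiency argument in the spirit of Brown and Low (1996).

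Section~\ref{sec:not} states the assumptions and describes the random error of $\hat L_k$. The corrected estimators and their limits are in Section~\ref{sec:proc}, and the lower bounds in Section~\ref{sec:opt}. Section~\ref{sec:ex} gives an example. The exponents and the threshold are estimated in Section~\ref{sec:pilot}. After some comments in Section~\ref{sec:conc}, all proofs are given in Section~\ref{sec:proofs}.

\section{Notation, assumptions and first results}\label{sec:not}
Fix an arbitrary $T\ge1$. We write $\|\cdot\|$ for the supremum norm on $[0,T]^d$, $|\cdot|_2$ for the norm of $L^2([0,1]^d)$, and $\dto$ for weak convergence in $\ell^\infty([0,T]^d)$. Expansions of $L_t$ are uniform on bounded sets. A sequence $k=k(n)$ is intermediate if $k\to\infty$ and $k/n\to0$. Positive constants $c$ and $C$ may change from line to line. We will often use the relations
\begin{equation}\label{scale}
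L_{t/a}(\x)=a^{-1}L_t(a\x),\qquad \hat L_{ak}(\x)=a^{-1}\hat L_k(a\x),\qquad |L_t(\x)-L_t(\y)|\le\sum_j|x_j-y_j| .
\end{equation}

The following conditions will be considered.
\begin{itemize}
\item[--] The \emph{third-order condition} is \eqref{third}, where $\alpha$ and $\beta$ are positive, tend to $0$ and are regularly varying with indices $\rho\le0$ and $\rho'\le0$. As in FHM, $M$ is nonnull and $N$ is not a multiple of $M$.
\item[--] \emph{Condition} (H$_m$), for an integer $m\ge0$, requires exponents $0>\rho_1>\dots>\rho_{m+1}$, nonnull functions $M_1,\dots,M_{m+1}$, and a positive function $A$, regularly varying with index $\rho_{m+1}$, such that
\begin{equation}\label{Hm}
L_t=L+\sum_{j=1}^m t^{\rho_j}M_j+A(t)\{M_{m+1}+o(1)\}.
\end{equation}
\item[--] \emph{Condition} (D) requires that, for each $j$, the partial derivative $\partial_jL$ exist and be continuous on $\{\x\in\mathbb R^d_+:x_j>0\}$.
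\end{itemize}
Condition (D) is also assumed by FHM, and it is not needed for our rates of convergence. Condition (H$_0$) is their second-order condition with $\rho<0$. Condition (H$_1$) contains their third-order setting.

\begin{proposition}\label{prop:normal}
The third-order condition with $\rho<0$ and $\rho'<0$ implies \textup{(H$_1$)} with $\rho_1=\rho$, $\rho_2=\rho+\rho'$ and $A=\alpha\beta$.
\end{proposition}

\begin{remark}\label{rk:M}
By induction on $j$, each $M_j$ is a locally uniform limit of continuous functions, and is therefore continuous. Inserting \eqref{Hm} in the first identity of \eqref{scale} and comparing terms gives $M_j(a\x)=a^{1-\rho_j}M_j(\x)$. In particular $|M_j|_2>0$. Note also that (H$_m$) implies (H$_i$) for $i<m$, with rate function $t^{\rho_{i+1}}$.
\end{remark}

Let $A$ be regularly varying with index $-\tau<0$. We call \emph{critical level} an intermediate sequence $k^*=k^*_n$ such that
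\[
\sqrt{k^*}\,A(n/k^*)\to1,
\]
and we put $t^*=n/k^*$. Such a sequence exists because $A(t)/\sqrt t$ has an asymptotic inverse, and $k^*=n^{2\tau/(1+2\tau)+o(1)}$. Potter's bound states that, for some $t_0$,
\begin{equation}\label{potter}
A(t)/A(t')\le2(t/t')^{-\tau/2},\qquad t\ge t'\ge t_0 .
\end{equation}
Hence, for intermediate $k$, the sequence $\sqrt kA(n/k)$ is bounded if and only if $k=O(k^*)$. It tends to $0$ if and only if $k=o(k^*)$.

Let $W_L$ be a continuous centered Gaussian process with covariance $L(\x)+L(\y)-L(\x\vee\y)$. Under (D), the usual limit of the empirical estimator is
\[
Z_L(\x)=W_L(\x)-\sum_{j=1}^d\partial_jL(\x)W_L(x_j\e_j),
\]
where $\e_j$ is the $j$th unit vector and the $j$th term is zero if $x_j=0$. Denote the random error by $\varepsilon_k=\hat L_k-L_{n/k}$.

\begin{proposition}\label{prop:noise}
\textup{(i)} There is a constant $C$, depending only on $d$ and $T$, such that for $1\le k\le n/(2T)$,
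\[
\E\sup_{k\le k'\le n/(2T)}\|\varepsilon_{k'}\|\le Ck^{-1/2}.
\]
\textup{(ii)} Under \textup{(H$_m$)} and \textup{(D)}, if $k\to\infty$ and $k=O(k^*)$, then $\sqrt k\,\varepsilon_k\dto Z_L$.
\end{proposition}

Part (i) is a version in expectation of known bounds; compare Goix, Sabourin and Cl\'emen\c con (2015). The point of part (ii) is that the $M_j$ need not be differentiable, although $\sqrt k\|L_{n/k}-L\|$ may diverge.

\section{Bias reduction procedure}\label{sec:proc}
\subsection{The estimator and its limit}
In Section~\ref{sec:pilot} we define explicit rank statistics $\hat k\le n/\log n$ and $\hat\rho_1,\dots,\hat\rho_{m+1}<0$, whose only input besides the data is $m$. We prove that, under (H$_m$),
\begin{equation}\label{pilot}
\begin{gathered}
\hat k=\OP(k^*),\qquad k^*=\OP(\hat k),\qquad \hat\rho_j-\rho_j=\oP(1)\quad(j\le m+1),\\
(t^*)^{\rho_j}(\hat\rho_j-\rho_j)=\OP(1/\sqrt{k^*})\quad(j\le m).
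\end{gathered}
\end{equation}

Replacing $k$ by $ak$ multiplies the bias term $(n/k)^{\rho_j}M_j$ by $a^{-\rho_j}$. It is therefore natural to combine the levels $k,ak,a^2k,\dots$ with the coefficients of a polynomial that vanishes at the points $a^{-\rho_j}$. For $a>1$ and $p=2m+1$, set
\[
P_a(z)=\frac{1-a^{\rho_{m+1}}z}{1-a^{\rho_{m+1}}}\prod_{j=1}^m\Bigl(\frac{1-a^{\rho_j}z}{1-a^{\rho_j}}\Bigr)^2=\sum_{i=0}^pc_i(a)z^i .
\]
Let $\hat P_a$ and $\hat c_i(a)$ be obtained by substituting $\hat\rho_j$ for $\rho_j$. Our estimator is
\begin{equation}\label{est}
\check L_{k,a}=\sum_{i=0}^p\hat c_i(a)\hat L_{a^ik}.
\end{equation}
The double roots make the errors $\hat\rho_j-\rho_j$, $j\le m$, enter only through their squares. The simple root removes the last term of \eqref{Hm}, for which a consistent estimate of $\rho_{m+1}$ is enough.

\begin{theorem}\label{thm:clt}
Assume \textup{(H$_m$)} and \textup{(D)}, and let $k$ be an intermediate sequence.
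\begin{itemize}
\item[\textup{(i)}] If $\sqrt kA(n/k)=O(1)$, then for every fixed $a>1$,
\[
\sqrt k\,(\check L_{k,a}-L)\dto Y_a,\qquad Y_a(\x)=\sum_{i=0}^pc_i(a)a^{-i}Z_L(a^i\x).
\]
The process $Y_a$ is continuous, centered and Gaussian.
\item[\textup{(ii)}] If $\sqrt kA(n/k)\to0$ and $\hat a=\max\{2,(\hat k/k)^{1/p}\}$, then
\[
\sqrt k\,(\check L_{k,\hat a}-L)\dto Z_L .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Take $m=1$ and $A=\alpha\beta$. Part (ii) covers all the sequences $k$ allowed by FHM, with the same limit as the empirical estimator has when its bias is negligible. Part (i) adds the boundary $\sqrt k\,\alpha(n/k)\beta(n/k)\to\lambda\in(0,\infty)$. There the loss in variance can be made arbitrarily small, since $\|Y_a-Z_L\|\to0$ in probability as $a\to\infty$. With $m=0$, part (i) removes the asymptotic bias for $\sqrt k\,\alpha(n/k)\to\lambda$ under the second-order condition alone.
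\end{remark}

\subsection{Data-driven choice of the threshold and of the order}
Write $\hat k_m$ for $\hat k$ when the dependence on $m$ matters, and let $\check L^{(m)}$ be the estimator \eqref{est} with $k=\hat k_m$ and $a=2$. To select $m$, fix any sequence $\omega_n\to\infty$. Let $\hat m$ be the largest $m\le\log n$ such that
\begin{equation}\label{lepski}
\|\check L^{(m)}-\check L^{(i)}\|\le\omega_n\hat k_i^{-1/2}\quad\text{for all }0\le i<m .
\end{equation}

\begin{theorem}\label{thm:adapt}
Assume \textup{(H$_m$)} for some $m\ge0$, with critical level $k^*$.
\begin{itemize}
\item[\textup{(i)}] $\|\check L^{(m)}-L\|=\OP(1/\sqrt{k^*})$.
\item[\textup{(ii)}] If \textup{(D)} holds and $\tilde k$ is the statistic $\hat k_m$ computed from an independent sample of the same size, then $\tilde k^{1/2}(\check L_{\tilde k,a}-L)\dto Y_a$ for every $a>1$.
\item[\textup{(iii)}] The estimator $\check L^{(\hat m)}$, which does not depend on $m$, satisfies $\|\check L^{(\hat m)}-L\|=\OP(\omega_n/\sqrt{k^*})$.
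\end{itemize}
\end{theorem}

Splitting the data in two halves thus gives a centered Gaussian limit at the rate $\sqrt{k^*}$, with no knowledge of the exponents or of $A$.

\subsection{The case $\rho'=0$}
When $\beta$ is slowly varying, the two bias terms of \eqref{third} have the same index, and one double root deals with both. Put
\[
\Delta_k=\hat L_k-\hat L_{k/2},\qquad\tilde\rho=\log_2\bigl(|\Delta_{k/2}|_2/|\Delta_k|_2\bigr),
\]
with $\tilde\rho=-1$ if this formula does not give a negative number. Let $b_i$ and $\tilde b_i$ be the coefficients of $\{(1-a^{r}z)/(1-a^{r})\}^2$ for $r=\rho$ and $r=\tilde\rho$, respectively.

\begin{theorem}\label{thm:zero}
Assume \textup{(D)} and the third-order condition with $\rho<0=\rho'$. Let $k$ be intermediate, with $\sqrt k\,\alpha(n/k)\to\infty$ and $\sqrt k\,\alpha(n/k)\beta(n/k)=O(1)$. Then, for every $a>1$,
\[
\sqrt k\Bigl(\sum_{i=0}^2\tilde b_i\hat L_{a^ik}-L\Bigr)\dto\sum_{i=0}^2b_ia^{-i}Z_L(a^i\,\cdot\,).
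\]
\end{theorem}

Sequences for which $\sqrt k\,\alpha(n/k)$ is bounded are covered by Theorem~\ref{thm:clt} with $m=0$.

\section{Optimality}\label{sec:opt}
The lower bounds concern the single number $L(\one)$, where $\one=(1,\dots,1)$. An estimator $\hat\ell_n$ is any measurable function of the sample. It may depend on $A$ and on the reference distribution $F^0$ below.

Let $F^0$ be a c.d.f.\ whose s.t.d.f.\ $L^0$ satisfies (D), and let $A$ be regularly varying with negative index. Denote by $\mathcal F$ the set of c.d.f.'s that satisfy (D) and
\begin{equation}\label{class}
L_t-L=\tfrac12(L^0_t-L^0)+o(A(t)).
\end{equation}
Let $\mathcal F_0$ be the subset for which the remainder in \eqref{class} vanishes on each bounded set when $t$ is large.

\begin{theorem}\label{thm:lower}
Let $\mathcal N$ be an infinite set of integers. Suppose that $\sqrt{k^*}\{\hat\ell_n-L(\one)\}\to0$ in probability along $\mathcal N$ for every $F\in\mathcal F_0$. Then there are $F\in\mathcal F$ and a subsequence of $\mathcal N$ along which $\sqrt{k^*}\,|\hat\ell_n-L(\one)|\to\infty$ in probability under $F$.
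\end{theorem}

Suppose that $F^0$ satisfies (H$_m$) with rate function $A$, or the third-order condition with $\rho<0$ and $A=\alpha\beta$. Then every member of $\mathcal F$ satisfies the same condition, with the same exponents and rate functions. The results of Section~\ref{sec:proc} are therefore sharp in the following sense.

\begin{corollary}\label{cor}
\textup{(i)} If $k$ is intermediate and $\sqrt kA(n/k)$ is unbounded, no estimator satisfies $\hat\ell_n-L(\one)=\OP(1/\sqrt k)$ for all $F\in\mathcal F$.

\textup{(ii)} No estimator satisfies $\hat\ell_n-L(\one)=\oP(1/\sqrt{k^*})$ for all $F\in\mathcal F$.

\textup{(iii)} For each $m\ge0$, no estimator attains the rate of Theorem~\ref{thm:adapt}\textup{(i)} both for every $F$ satisfying \textup{(H$_m$)} and for every $F$ satisfying \textup{(H$_{m+1}$)}. In particular, $\omega_n$ cannot be replaced by a constant in Theorem~\ref{thm:adapt}\textup{(iii)}.
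\end{corollary}

It remains to consider $\rho=0$. This forces $\rho'=0$, because the proof of Proposition~\ref{prop:normal} shows that $t^{-\rho}\alpha(t)$ has a positive limit whenever $\rho'<0$.

\begin{proposition}\label{prop:rho0}
Let $r_n>0$ tend to $0$. For every estimator there is a c.d.f.\ satisfying \textup{(D)} and the third-order condition, with $\rho=\rho'=0$ and $\alpha(t)\beta(t)=1/\log t$, for which $\hat\ell_n-L(\one)$ is not $\OP(r_n)$.
\end{proposition}

For these distributions $k=\log n$ satisfies $\sqrt k\,\alpha(n/k)\beta(n/k)\to0$, and yet no estimator has rate $\sqrt k$ for all of them. The assumption $\rho<0$ is thus necessary.

\section{A theoretical example}\label{sec:ex}
Consider the extreme value distribution with logistic s.t.d.f.\ $L(\x)=(\sum_jx_j^{1/s})^s$, where $0<s<1$ and $d^s$ is not an integer. Put $u=1/t$, $\phi(z)=-\log(1-z)/z$ and $\pi_j=x_j^{1/s}/\sum_lx_l^{1/s}$. For $\x\neq\mathbf 0$,
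\[
L_t(\x)=u^{-1}\Bigl[1-\exp\Bigl\{-uL(\x)\Bigl(\sum_j\pi_j\phi(ux_j)^{1/s}\Bigr)^s\Bigr\}\Bigr].
\]
As a function of $u$, this is analytic and bounded on a disc around $0$, uniformly in $\x\in[0,T]^d$. Moreover $L_t(\one)=t\{1-(1-1/t)^{d^s}\}$, so the coefficient of $t^{-j}$ at $\one$ is $(-1)^j\binom{d^s}{j+1}\ne0$. Hence (D) holds, and (H$_m$) holds for every $m$, with $\rho_j=-j$ and $k^*=n^{(2m+2)/(2m+3)}$.

In this model the theorem of FHM requires $k=o(n^{4/5})$, so its rate is slower than $n^{2/5}$. Theorem~\ref{thm:clt} gives a centered Gaussian limit at rate $n^{(m+1)/(2m+3)}$ for any $m$. With $\omega_n=\log n$, the single estimator $\check L^{(\hat m)}$ has uniform error $\OP(n^{-1/2+\eta})$ for every $\eta>0$.

\section{Estimation of the exponents and of the critical level}\label{sec:pilot}
The differences $\Delta_k,\Delta_{k/2},\Delta_{k/4},\dots$ are approximately a sum of geometric sequences with ratios $\theta_j=2^{\rho_j}$. A linear recurrence of order $m$ can cancel $m$ of these sequences, but not $m+1$. The residual of the best recurrence therefore measures $A(n/k)$.

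Identify $w\in\mathbb R^{m+1}$ with the polynomial $w(z)=\sum_{l=0}^mw_lz^l$, and define
\[
Q_k(w)=\Bigl(\sum_{i=0}^m\Bigl|\sum_{l=0}^mw_l\,\Delta_{k2^{-i-l}}\Bigr|_2^2\Bigr)^{1/2}.
\]
Let $(\hat k,\hat w)$ minimize
\[
Q_k(w)+k^{-1/2}
\]
over the powers of two $k\in[1,n/\log n]$ and the Euclidean unit vectors $w$. For each $k$, this amounts to finding the smallest eigenvalue of a symmetric matrix of size $m+1$. Let $\hat\theta_1>\dots>\hat\theta_m$ be the roots of $\hat w$, and put
\[
\hat\rho_j=\log_2\hat\theta_j\quad(j\le m),\qquad\hat\rho_{m+1}=-\frac{\log\hat k}{2\log(n/\hat k)} .
\]
If these formulas do not define $m+1$ negative numbers, set all $\hat\rho_j$ equal to $-1$.

\begin{proposition}\label{prop:pilot}
Under \textup{(H$_m$)}, the relations \eqref{pilot} hold.
\end{proposition}

\begin{remark}
FHM suggested integrating squared differences over $\x$ in order to avoid a sign condition on $M$. The criterion $Q_k$ follows that suggestion.
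\end{remark}

\section{Concluding comments}\label{sec:conc}
The critical level $k^*$ marks the exact limit of bias correction for the s.t.d.f.: a centered Gaussian limit is available up to any multiple of $k^*$, no estimator does better throughout the model, and the order of $k^*$ can be estimated.

As in FHM, the results hold for each fixed $F$. They are not uniform over classes in which some $M_j$ may be arbitrarily small. Uniform adaptation is a different problem, and for the tail index it costs an iterated logarithm (Carpentier and Kim, 2015). The data-driven choice of $k$ is established only for negative exponents, not in the setting of Theorem~\ref{thm:zero}. Finally, $\hat\rho_{m+1}$ converges slowly, and we make no claim about finite-sample performance.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Assume the third-order condition, for the moment with arbitrary $\rho,\rho'\le0$. As in Remark~\ref{rk:M}, $M$ and $N$ are continuous and $M(a\x)=a^{1-\rho}M(\x)$. Expand both sides of $L_{t/a}(\x)=a^{-1}L_t(a\x)$ by \eqref{third}, at a point where $M(\x)\ne0$. This shows that for each $a>0$ there is a finite $\eta(a)$ with
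\begin{equation}\label{alpha}
\alpha(t/a)/\alpha(t)=a^{-\rho}\bigl[1+\{\eta(a)+o(1)\}\beta(t)\bigr].
\end{equation}

Now let $\rho'<0$ and $g(t)=t^{-\rho}\alpha(t)$. Taking $a=1/2$ gives $\log g(2t)-\log g(t)=\{\eta(1/2)+o(1)\}\beta(t)$. By Potter's bound and dominated convergence, $\sum_{i\ge0}\beta(2^it)\sim\beta(t)/(1-2^{\rho'})$. Hence, for large $t$, the limit $\gamma=\lim_ig(2^it)$ exists in $(0,\infty)$, and
\[
\log\gamma-\log g(t)=\{\kappa+o(1)\}\beta(t),\qquad\kappa=\eta(1/2)/(1-2^{\rho'}).
\]
The limit $\gamma$ does not depend on $t$, because $g$ is slowly varying. Thus $\alpha(t)=\gamma t^\rho-\{\kappa+o(1)\}\alpha(t)\beta(t)$. This gives \eqref{Hm} with $M_1=\gamma M$ and $M_2=N-\kappa M$, both of which are nonnull.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Put $t=n/k$ and $V_k(\x)=k^{-1}\#\{i:U_i^{(j)}\le x_j/t\text{ for some }j\}$.

(i) Let $1\le k\le n/T$. The sets $\{\mathbf u:u_j\le x_j/t\text{ for some }j\}$, $\x\in[0,T]^d$, form a VC class whose index depends only on $d$. Their union has probability at most $dT/t$. For a VC class, the expected supremum of the empirical process is at most a constant, depending on the index, times the $L^2$ norm of the envelope [van der Vaart and Wellner (1996), Theorems 2.6.7 and 2.14.1]. Therefore
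\[
\E\|V_k-L_t\|\le C(\sqrt n/k)\sqrt{dT/t}\le Ck^{-1/2}.
\]
For each $j$, the sets $\{i:R_i^{(j)}\le kx_j\}$ and $\{i:U_i^{(j)}\le x_j/t\}$ are nested. Their cardinalities are $[kx_j]$ and $kV_k(x_j\e_j)$. Since $L_t(x_j\e_j)=x_j$, we get
\[
|\hat L_k(\x)-V_k(\x)|\le\sum_j\bigl|V_k(x_j\e_j)-[kx_j]/k\bigr|\le d\|V_k-L_t\|+d/k .
\]
So $\E\|\varepsilon_k\|\le Ck^{-1/2}$. By \eqref{scale}, $\|\varepsilon_{k'}\|\le2\|\varepsilon_{2^ik}\|$ for $k'\in[2^{i-1}k,2^ik]$. Summing over the $i\ge1$ with $2^ik\le n/T$ proves (i).

(ii) We use the following known fact. If $L$ exists and $k$ is intermediate, then $W_n=\sqrt k(V_k-L_t)$ converges weakly to $W_L$ in $\ell^\infty([0,T']^d)$ for every $T'$. See de Haan and Ferreira (2006), Proposition 7.2.3, and Einmahl, Krajina and Segers (2012), proof of Theorem 4.6.

Let $\mathbf q(\x)$ have coordinates $q_j(x_j)=tU^{(j)}_{[kx_j],n}$, where $U^{(j)}_{i,n}$ are the increasing order statistics and $U^{(j)}_{0,n}=0$. Almost surely, $\hat L_k=V_k\circ\mathbf q$ and $V_k(q_j(x_j)\e_j)=[kx_j]/k$. The function $x\mapsto V_k(x\e_j)$ is nondecreasing and converges to the identity uniformly on $[0,T+1]$, in probability. So $q_j$ converges to the identity uniformly on $[0,T]$. The asymptotic equicontinuity of $W_n$ then gives, uniformly,
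\begin{equation}\label{quant}
\sqrt k\{q_j(x_j)-x_j\}=-W_n(x_j\e_j)+\oP(1).
\end{equation}
With $B_t=L_t-L$, write
\[
\sqrt k\,\varepsilon_k(\x)=W_n(\mathbf q(\x))+\sqrt k\{L(\mathbf q(\x))-L(\x)\}+\sqrt k\{B_t(\mathbf q(\x))-B_t(\x)\}.
\]
The first term is $W_n(\x)+\oP(1)$. The second is $-\sum_j\partial_jL(\x)W_n(x_j\e_j)+\oP(1)$, by \eqref{quant} and the mean value theorem applied one coordinate at a time. Indeed, $\partial_jL$ takes values in $[0,1]$ and is uniformly continuous on compact subsets of $\{x_j>0\}$, while $W_n(x_j\e_j)$ is uniformly small for small $x_j$. The sum of these two terms converges to $Z_L$.

For the third term, fix $a>1$. Since $P_a(1)=1$ and $P_a(a^{-\rho_j})=0$ for $j\le m+1$, condition \eqref{Hm} gives
\begin{equation}\label{kill}
\sum_ic_i(a)L_{t/a^i}=L+o(A(t)).
\end{equation}
Consequently,
\[
B_t=\{1-c_0(a)\}L_t-\sum_{i\ge1}c_i(a)L_{t/a^i}+o(A(t)).
\]
By \eqref{scale}, $B_t$ is thus within $o(A(t))$ of a function with Lipschitz constant $\lambda(a)=|1-c_0(a)|+\sum_{i\ge1}|c_i(a)|$. With probability tending to one, the third term is bounded by
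\[
\lambda(a)\sum_j\sup_{x\le T}\sqrt k\,|q_j(x)-x|+o(\sqrt kA(t)).
\]
The sum is $\OP(1)$ and does not depend on $a$, the sequence $\sqrt kA(t)$ is bounded, and $\lambda(a)\to0$ as $a\to\infty$. Hence the third term is $\oP(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
Write $A_j(t)=t^{\rho_j}$ for $j\le m$, and $A_{m+1}=A$. For $t=n/k\ge\log n$ and a unit vector $w$, put
\[
\Psi_k(w)=\max_{j\le m+1}|w(\theta_j)|A_j(t),\qquad e_k=\max_{0\le i\le2m+1}\|\varepsilon_{k2^{-i}}\| .
\]
A nonzero polynomial of degree at most $m$ cannot vanish at all of $\theta_1,\dots,\theta_{m+1}$. By compactness, $\max_j|w(\theta_j)|\ge c$ on the unit sphere. Since $A_j(t)\ge A(t)$ for large $t$, we have for large $n$
\begin{equation}\label{psi}
\Psi_k(w)\ge cA(n/k).
\end{equation}
By \eqref{Hm}, for $0\le i\le m$,
\[
\sum_{l=0}^mw_l\Delta_{k2^{-i-l}}=\sum_{j=1}^{m+1}\theta_j^{\,i}f_j+\text{remainder},\qquad f_j=w(\theta_j)(1-\theta_j)A_j(t)M_j .
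\]
The remainder has norm at most $Ce_k+o(A(t))$, uniformly in $w$. The Vandermonde matrix $(\theta_j^{\,i})$ is invertible, so $(\sum_i|\sum_j\theta_j^{\,i}f_j|_2^2)^{1/2}$ lies between two constant multiples of $\max_j|f_j|_2$. Because $|M_j|_2>0$, it also lies between two constant multiples of $\Psi_k(w)$. The term $o(A(t))$ can be absorbed by \eqref{psi}. We obtain, for large $n$, all $k\le n/\log n$ and all unit $w$,
\begin{equation}\label{sandwich}
c\,\Psi_k(w)-Ce_k\le Q_k(w)\le C\,\Psi_k(w)+Ce_k .
\end{equation}

Let $v$ be a unit vector proportional to $\prod_{j\le m}(z-\theta_j)$, and let $k_0$ be the largest power of two not exceeding $k^*$. Then $k_0\le n/\log n$ for large $n$, and $\Psi_{k_0}(v)\le CA(n/k_0)=O(1/\sqrt{k^*})$. By \eqref{sandwich} and Proposition~\ref{prop:noise}(i),
\[
Q_{\hat k}(\hat w)+\hat k^{-1/2}\le Q_{k_0}(v)+k_0^{-1/2}=\OP(1/\sqrt{k^*}).
\]
This first shows that $k^*=\OP(\hat k)$. Proposition~\ref{prop:noise}(i) then gives $e_{\hat k}=\OP(1/\sqrt{k^*})$, and \eqref{sandwich} gives
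\begin{equation}\label{psihat}
\Psi_{\hat k}(\hat w)=\OP(1/\sqrt{k^*}).
\end{equation}
In view of \eqref{psi}, $A(n/\hat k)=\OP(A(t^*))$. By \eqref{potter}, this implies $\hat k=\OP(k^*)$.

Now let $j\le m$. From \eqref{psihat},
\[
(t^*)^{\rho_j}\hat w(\theta_j)=\OP(1/\sqrt{k^*})=\OP(A(t^*)).
\]
As $\rho_j>\rho_{m+1}$, it follows that $\hat w(\theta_j)=\oP(1)$. The only unit vectors vanishing at $\theta_1,\dots,\theta_m$ are $\pm v$. After a change of sign, therefore, $\hat w\to v$ in probability. The polynomial $v$ has degree $m$ and simple roots in $(0,1)$. So, with probability tending to one, the same is true of $\hat w$, and $\hat\theta_j\to\theta_j$ in probability. The factorization $\hat w(\theta_j)=\hat w_m\prod_l(\theta_j-\hat\theta_l)$ yields $\hat\theta_j-\theta_j=\OP(|\hat w(\theta_j)|)$. This proves the assertions on $\hat\rho_j$ for $j\le m$.

Finally, $-\log k^*/(2\log t^*)=\log A(t^*)/\log t^*+o(1)\to\rho_{m+1}$. Since $\log\hat k-\log k^*=\OP(1)$, the estimator $\hat\rho_{m+1}$ is consistent.
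\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
With $t=n/k$, write
\begin{equation}\label{decomp}
\check L_{k,a}-L=\sum_{i=0}^p\hat c_i(a)\varepsilon_{a^ik}+D,\qquad D=\sum_{i=0}^p\hat c_i(a)L_{t/a^i}-L .
\end{equation}

(i) We have $\hat c_i(a)\to c_i(a)$ in probability and $\varepsilon_{a^ik}(\x)=a^{-i}\varepsilon_k(a^i\x)$. By Proposition~\ref{prop:noise}(ii), applied on $[0,a^pT]^d$, the first sum in \eqref{decomp} multiplied by $\sqrt k$ converges to $Y_a$. Since $\hat P_a(1)=1$, condition \eqref{Hm} gives
\[
D=\sum_{j=1}^m\hat P_a(a^{-\rho_j})t^{\rho_j}M_j+A(t)\bigl\{\hat P_a(a^{-\rho_{m+1}})M_{m+1}+\oP(1)\bigr\}.
\]
As $k=O(k^*)$, we have $t^{\rho_j}=O((t^*)^{\rho_j})$ and $A(t)=O(1/\sqrt{k^*})$. For $j\le m$, the double root gives $\hat P_a(a^{-\rho_j})=\OP(|\hat\rho_j-\rho_j|^2)$. By \eqref{pilot}, the $j$th term is then $\OP(|\hat\rho_j-\rho_j|/\sqrt{k^*})$. Also $\hat P_a(a^{-\rho_{m+1}})=\oP(1)$. Hence
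\begin{equation}\label{bias}
\|D\|=\oP(1/\sqrt{k^*}),
\end{equation}
which proves (i). Note that the proof of \eqref{bias} does not use (D), and that it remains valid for a random $k=\OP(k^*)$.

(ii) Write $a=\hat a$. Since $k=o(k^*)$, we have $a\to\infty$ in probability, and $a^pk=\hat k$ with probability tending to one. Then $a^{\hat\rho_j}\to0$, so that $\hat c_0(a)\to1$ and $\hat c_i(a)\to0$ for $i\ge1$, in probability. By Proposition~\ref{prop:noise}(i), the first sum in \eqref{decomp} is $\varepsilon_k+\oP(k^{-1/2})$. In view of Proposition~\ref{prop:noise}(ii), it is enough to prove that $\|D\|=\OP(1/\sqrt{k^*})$.

All the arguments $t/a^i$ are at least $n/\hat k$. So \eqref{Hm} and \eqref{potter} give
\[
\|D\|\le C\sum_{j=1}^m|\hat P_a(a^{-\rho_j})|\,t^{\rho_j}+\OP(A(n/\hat k)),
\]
and the last term is $\OP(1/\sqrt{k^*})$. Fix $j\le m$. With probability tending to one, $|\hat\rho_j-\rho_j|\le|\rho_j|/2$ and all the denominators $1-a^{\hat\rho_l}$ exceed $1/2$. Each of the $p$ linear factors of $\hat P_a(a^{-\rho_j})$ has a numerator bounded by $|1-a^{\hat\rho_l-\rho_j}|\le a^{-\rho_j}$. For one factor with $l=j$ we use instead
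\[
|1-a^{\hat\rho_j-\rho_j}|\le|\hat\rho_j-\rho_j|\,a^{|\rho_j|/2}\log a\le C|\hat\rho_j-\rho_j|\,a^{-\rho_j}.
\]
Therefore
\[
|\hat P_a(a^{-\rho_j})|\,t^{\rho_j}\le C|\hat\rho_j-\rho_j|\,(t/a^p)^{\rho_j}=C|\hat\rho_j-\rho_j|\,(n/\hat k)^{\rho_j},
\]
which is $\OP(1/\sqrt{k^*})$ by \eqref{pilot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
(i) Use \eqref{decomp} with $k=\hat k$ and $a=2$. The first sum is $\OP(1/\sqrt{k^*})$ by Proposition~\ref{prop:noise}(i) and \eqref{pilot}. The term $D$ satisfies \eqref{bias}.

(ii) Let $f$ be a bounded Lipschitz functional and $B>1$. Theorem~\ref{thm:clt}(i) holds for every sequence $k\in[k^*/B,Bk^*]$. Hence $\E f(\sqrt k(\check L_{k,a}-L))\to\E f(Y_a)$ uniformly over such $k$. Now condition on $\tilde k$, and use that $\limsup_n\pr(\tilde k\notin[k^*/B,Bk^*])\to0$ as $B\to\infty$.

(iii) For $i<m$, condition (H$_i$) holds, with a critical level that is $o(k^*)$. Part (i) and \eqref{pilot}, applied at the orders $i$ and $m$, give $\|\check L^{(m)}-\check L^{(i)}\|=\OP(\hat k_i^{-1/2})$. So \eqref{lepski} holds at $m$ with probability tending to one. On this event $\hat m\ge m$, and hence $\|\check L^{(\hat m)}-\check L^{(m)}\|\le\omega_n\hat k_m^{-1/2}$. The result follows from (i).
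\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $t=n/k$ and $A=\alpha\beta$. Since $\beta$ is slowly varying and tends to $0$, iterating \eqref{alpha} gives, for fixed $a>0$ and $i\ge0$,
\[
L_{t/a^i}=L+a^{-i\rho}\alpha(t)\bigl[M+\beta(t)\{N+i\eta(a)M+o(1)\}\bigr].
\]
Thus, for a polynomial $P(z)=\sum_{i\le2}p_iz^i$ with $P(1)=1$ and bounded coefficients,
\begin{equation}\label{confl}
\sum_ip_iL_{t/a^i}-L=\alpha(t)P(a^{-\rho})\{M+\beta(t)N\}+A(t)\bigl\{\eta(a)a^{-\rho}P'(a^{-\rho})M+o(1)\bigr\}.
\end{equation}
In particular \eqref{kill} holds with the coefficients $b_i$, and these tend to $(1,0,0)$ as $a\to\infty$. The proof of Proposition~\ref{prop:noise}(ii) used (H$_m$) only through these two facts. Hence $\sqrt k\,\varepsilon_k\dto Z_L$.

Let $\delta_n=1/\{\sqrt k\,\alpha(t)\}$, so that $\delta_n\to0$ and $\beta(t)=O(\delta_n)$. For $i=0,1$,
\[
\Delta_{k2^{-i}}=\alpha(t)\{2^{i\rho}(1-2^\rho)M+\OP(\delta_n)\}.
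\]
As $|M|_2>0$, this gives $\tilde\rho-\rho=\OP(\delta_n)$. The polynomial $\tilde P$ with coefficients $\tilde b_i$ therefore satisfies $\tilde P(a^{-\rho})=\OP(\delta_n^2)$ and $\tilde P'(a^{-\rho})=\oP(1)$. By \eqref{confl},
\[
\sqrt k\,\Bigl\|\sum_i\tilde b_iL_{t/a^i}-L\Bigr\|=\OP(\delta_n)+\oP(\sqrt kA(t))=\oP(1).
\]
The random part is treated as in Theorem~\ref{thm:clt}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{A family of distributions.} Let $h:[0,1]\to[1/2,3/4]$ be nonincreasing and continuous at $0$. Take independent variables $S$ uniform on $[0,1]$, $\Gamma_1,\dots,\Gamma_d$ uniform on $[1,2]$, and $\zeta$ uniform on $\{0,1\}$. Given these, let $I$ be Bernoulli with parameter $h(S)$. Define
\[
\xi_1=S\Gamma_1+2\{I\zeta+(1-I)(1-\zeta)\},\qquad\xi_j=S\Gamma_j+2\zeta\quad(j\ge2).
\]
All the $\xi_j$ have the same continuous c.d.f.\ $H$, which does not depend on $h$. For $0\le u\le1$ we have $H(u)=\nu u$, where $\nu=\E(1/\Gamma_1)/2$. Put $U^{(j)}=H(\xi_j)$, and let $\Lambda_t^h$ and $\Lambda^h$ be the corresponding functions $L_t$ and $L$. Write
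\[
y=\frac{x_1}{\nu\Gamma_1},\qquad y'=\max_{j\ge2}\frac{x_j}{\nu\Gamma_j},\qquad z=y\wedge y' .
\]
Let $\x\in[0,T]^d$ and $t\ge T/\nu$. The events $\{U^{(1)}\le x_1/t\}$ and $\{U^{(j)}\le x_j/t\text{ for some }j\ge2\}$ have probabilities $\E y/(2t)$ and $\E y'/(2t)$. Their intersection is $\{\zeta=0,\ I=1,\ S\le z/t\}$. Therefore
\begin{equation}\label{Lambda}
\Lambda^h=\tfrac12\E\{y+y'-h(0)z\},\qquad\Lambda^h_t-\Lambda^h=\tfrac12\E\int_0^z\{h(0)-h(v/t)\}\,dv .
\end{equation}
The function $\Lambda^h$ is a linear combination of functions $\E\max_{j\in J}(x_j/\Gamma_j)$. For $j\in J$ and $x_j>0$, the $j$th partial derivative of such a function is the expectation of $1/\Gamma_j$ on the event that $j$ attains the maximum. It is continuous, because ties have probability zero. So $\Lambda^h$ satisfies (D).

Let $F^h$ be the mixture, with equal weights, of the law of $(1-U^{(j)})_{j\le d}$ and of the copula of $F^0$. It has uniform margins, and $L_t=(L^0_t+\Lambda_t^h)/2$. By \eqref{Lambda}:
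\begin{itemize}
\item[--] $F^h\in\mathcal F_0$ if $h$ is constant near $0$;
\item[--] $F^h\in\mathcal F$ if $h(0)-h(u)=o(A(1/u))$ as $u\to0$;
\item[--] $L(\one)$ equals $\ell(h)=\ell_0-\ell_1h(0)$, for constants $\ell_0$ and $\ell_1>0$.
\end{itemize}

Let $\pr^n_h$ be the law of a sample of size $n$ from $F^h$. Each observation is a fixed function of latent variables, and $h$ enters only through the law of $I$ given $S$. So, for any event $E$,
\begin{equation}\label{compare}
|\pr^n_{h'}(E)-\pr^n_h(E)|\le n\int_0^1|h'-h|,\qquad\pr^n_{h'}(E)^2\le\pr^n_h(E)\exp\Bigl\{6n\int_0^1(h'-h)^2\Bigr\}.
\end{equation}
The first bound follows by coupling. The second is the Cauchy--Schwarz inequality, since the likelihood ratio of one latent observation has second moment $1+\int(h'-h)^2/\{h(1-h)\}$.

\emph{Choice of $h$.} Let $-\tau$ be the index of $A$. Start from $h_0=1/2$, $s_0=1$, $\delta_0=1/4$ and $n_0=1$. Suppose that $h_{l-1}$ has been defined and is constant near $0$. For $n\in\mathcal N$, consider
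\[
\delta=l/\sqrt{k_n^*},\qquad s=l^{2/\tau}k_n^*/n,\qquad h'=h_{l-1}+\delta\,\mathbb I_{[0,s]},
\]
and the event $E_n=\{\sqrt{k_n^*}\,|\hat\ell_n-\ell(h_{l-1})|>1\}$. As $n\to\infty$, both $\delta$ and $s$ tend to $0$, and $A(1/s)\sim l\delta$. The quantity $ns\delta^2=l^{2+2/\tau}$ stays fixed. By hypothesis $\pr^n_{h_{l-1}}(E_n)\to0$, so \eqref{compare} gives $\pr^n_{h'}(E_n)\to0$. We can thus choose $n=n_l>n_{l-1}$ in $\mathcal N$ such that the corresponding $\delta_l$, $s_l$ and $h_l=h'$ satisfy
\[
s_l\le\frac{s_{l-1}}2,\qquad\delta_l\le\min\Bigl\{\frac{\delta_{l-1}}2,\ \frac1{l\,n_{l-1}},\ \frac{2A(1/s_l)}l\Bigr\},\qquad\pr^{n_l}_{h_l}(E_{n_l})\le\frac1l .
\]

The limit $h=\lim_lh_l$ is nonincreasing, continuous at $0$, and takes values in $[1/2,3/4]$. For $s_l<u\le s_{l-1}$ and large $l$, \eqref{potter} gives
\[
h(0)-h(u)\le2\delta_l\le4A(1/s_l)/l\le8A(1/u)/l .
\]
Hence $F^h\in\mathcal F$. Next, $\sup|h-h_l|\le2\delta_{l+1}\le2/(l\,n_l)$, so $\pr_h^{n_l}(E_{n_l})\le3/l$ by \eqref{compare}. Finally, $|\ell(h)-\ell(h_{l-1})|\ge\ell_1\delta_l$. Under $F^h$, with probability at least $1-3/l$, we therefore have
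\[
\sqrt{k^*_{n_l}}\,|\hat\ell_{n_l}-\ell(h)|\ge\ell_1l-1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), there is an infinite set $\mathcal N$ along which $k/k^*\to\infty$. An estimator with error $\OP(1/\sqrt k)$ on $\mathcal F$ would satisfy the hypothesis of Theorem~\ref{thm:lower} but not its conclusion. The same argument with $\mathcal N=\mathbb N$ gives (ii).

For (iii), take the distribution of Section~\ref{sec:ex} as $F^0$, and $A(t)=t^{-m-1}$. The members of $\mathcal F$ satisfy (H$_m$), and those of $\mathcal F_0$ satisfy (H$_{m+1}$). An estimator attaining the rate of order $m+1$ on $\mathcal F_0$ has error $\oP(1/\sqrt{k^*})$ there. By Theorem~\ref{thm:lower}, its error is not $\OP(1/\sqrt{k^*})$ for some $F\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho0}]
We keep the notation of the proof of Theorem~\ref{thm:lower}, and put $g(t)=h(0)-h(1/t)$ and $K=\E z/2$. Suppose that $g$ is locally absolutely continuous with $tg'(t)=o(1/\log t)$. Then $|g(t/v)-g(t)|\le|\log v|\,o(1/\log t)$, uniformly in $0<v\le T/\nu$. By \eqref{Lambda},
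\begin{equation}\label{slow}
\Lambda_t^h-\Lambda^h=g(t)K+o(1/\log t).
\end{equation}

Let $F^0$ be the law of $(1-U^{(j)})_{j\le d}$ in the same construction, but with $\Gamma_j$ uniform on $[1,3/2]$ and $h(u)=3/4-1/\{4\log(e/u)\}$. Let $K^0$ be its function $K$. By \eqref{slow}, $L_t^0-L^0=\{K^0/4+o(1)\}/\log t$. The largest interval starting at $0$ on which $x_1\mapsto K(x_1,1,0,\dots,0)$ is linear is $[0,1/2]$. For $K^0$ it is $[0,2/3]$. So $K^0$ is not a multiple of $K$.

Put $\delta_l=2^{-l-3}$ for $l\ge1$. Choose increasing integers $n_l$ such that $r_{n_l}\le\delta_l/l$ and $\lambda_l=2\log n_l\ge1/\delta_l$. For $\sigma\in\{1,2\}^{\mathbb N}$, define
\[
h_\sigma(u)=\frac12+\sum_l\sigma_l\delta_l\Bigl(1-\frac{\lambda_l}{\log(1/u)}\Bigr)_+ ,
\quad\text{so that}\quad g(t)=\sum_l\sigma_l\delta_l\min\Bigl(1,\frac{\lambda_l}{\log t}\Bigr).
\]
By dominated convergence, $g(t)\to0$ and $tg'(t)=o(1/\log t)$. By monotone convergence, $g(t)\log t\to\infty$. In particular $g$ is slowly varying. In view of \eqref{slow}, the mixture $F^{h_\sigma}$ satisfies (D) and the third-order condition, with $\alpha=g$, $\alpha(t)\beta(t)=1/\log t$, $M=K/2$ and $N=K^0/8$.

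Changing $\sigma_l$ changes $\ell(h_\sigma)$ by $\ell_1\delta_l$, and it modifies $h_\sigma$ only on $[0,n_l^{-2}]$. By \eqref{compare}, it therefore changes $\pr^{n_l}_{h_\sigma}$ by at most $1/n_l$ in total variation. Let the $\sigma_l$ be independent and uniform. Then the average over $\sigma$ of
\[
\pr^{n_l}_{h_\sigma}\bigl\{|\hat\ell_{n_l}-\ell(h_\sigma)|\ge\ell_1\delta_l/2\bigr\}
\]
is at least $(1-1/n_l)/2$. By Fatou's lemma, there is a $\sigma$ for which the upper limit of these probabilities is at least $1/2$. Since $\delta_l/r_{n_l}\to\infty$, the result follows.
\end{proof}

\end{document}
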